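\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}
\title[Universality for double points]{On the universality of the Hilbert functions of double point schemes in $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which numerical functions are Hilbert functions of double point schemes in $\PP^2$? Which of them occur when the Hilbert function of the support is prescribed? We show that these questions are as hard as the solution of arbitrary polynomial equations.

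From any system of equations with integer coefficients we compute, in polynomial time, a function which is the Hilbert function of a double point scheme in $\PP^2(k)$, for an infinite field $k$, exactly when the system is solvable in $k$. The same holds in $\PP^n$ for every $n\ge2$. Hence the list of these Hilbert functions determines the characteristic of $k$, recognizing its members is NP-hard, and over $\mathbb Q$ the problem is equivalent to Hilbert's tenth problem for $\mathbb Q$. The corresponding families of point sets can have arbitrary reduced singularities and arbitrarily many components. The proof combines a theorem of Davis with liaison.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Geramita, Maroscia and Roberts \cite{GMR}, one can tell at a glance whether a sequence is the Hilbert function of a finite set $X$ of points in $\PP^n$: its first difference has to satisfy Macaulay's inequalities. The criterion is the same over all infinite fields. No such criterion is known, even in the plane, for the double point scheme $2X$ defined by the symbolic square of the ideal of $X$. The theorem of Alexander and Hirschowitz \cite{AH} gives the Hilbert function of $2X$ for general $X$, but leaves open the following question.

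\begin{quote}
{\it Which functions are Hilbert functions of double point schemes?}
\end{quote}

Geramita, Migliore and Sabourin \cite{GMS} proposed to approach this question by fixing the Hilbert function of the support.

\begin{quote}
{\it Given the Hilbert function $h$ of a set of points in $\PP^2$, which functions occur for $2X$ as $X$ runs through the sets with Hilbert function $h$?}
\end{quote}

For every $h$ they produced one function that occurs, and they proved that there is a largest one. Geramita, Harbourne and Migliore then found the complete lists for points on a conic and for at most nine points \cite{GHM1,GHM2}. Geramita and H\`a \cite{GH} studied the existence of a smallest function when $h$ is generic. Cooper, Harbourne and Teitler \cite{CHT} computed many Hilbert functions by taking successive residuals with respect to lines. Carlini, Catalisano, Guardo and Van Tuyl \cite{CCGV} used that method to give sufficient conditions for a function to occur. The general problem has remained open; see \cite[Question 1.1]{CCGV}.

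The purpose of this paper is to show that no answer in the style of \cite{GMR} exists. Our main result (Theorem \ref{main}) is the following.

\begin{quote}
{\it From any finite system of polynomial equations with integer coefficients one can compute, in polynomial time, functions $h$ and $H$ such that, for every infinite field $k$, the system has a solution in $k$ if and only if $H$ is the Hilbert function of a double point scheme in $\PP^2(k)$. The support of any such scheme has Hilbert function $h$.}
\end{quote}

It follows that both questions are equivalent, in polynomial time, to deciding the solvability of polynomial equations in $k$. In particular they are NP-hard, and over $\mathbb Q$ they are equivalent to Hilbert's tenth problem for $\mathbb Q$, whose negative solution has recently been announced \cite{OAI}. The answer also depends on the field as strongly as it could: the list of Hilbert functions determines the characteristic, and it determines a number field up to isomorphism (Corollary \ref{consequences}). We extend the theorem to every $\PP^n$, $n\ge 3$, in Theorem \ref{higher}.

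There is a geometric counterpart over an algebraically closed field. The sets $X\subset\PP^2$ with a given Hilbert function form a smooth irreducible family \cite{Go}. We prove that the family of sets for which $2X$ has a given Hilbert function can map smoothly onto any affine variety defined over the prime field (Theorem \ref{strata}). Up to nilpotents, these families therefore obey Murphy's law in the sense of Vakil \cite{V}.

A few words about the method are in order. It is classical, going back to von Staudt, that equations can be encoded by concurrences of lines; this underlies the universality theorems of Mn\"ev \cite{M} and Sturmfels \cite{St}. Representability of matroids also appears in \cite{GHM1}, where all multiplicities on a given support are considered together. The difficulty is to force concurrences by the Hilbert function of the single scheme $2X$. A double point is used up by two lines passing through it, so successive residuals never detect a third one.

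We get around this with auxiliary curves of large degree. The function $H$ forces each of them to be removed twice from $2X$, and it forces the two traces to be linked to small sets of {\it reduced} points. In this way $H$ prescribes the Hilbert functions of several reduced sets and of certain unions of them (\S5). One point can then be seen by three different Hilbert functions, and that is enough to detect three concurrent lines (\S4). Each point can be tested only once, so we first need a form of von Staudt's construction in which all the prescribed concurrences take place at different points (\S3).

\section{Preliminaries}

Throughout, $k$ is an infinite field of any characteristic and $R=k[x,y,z]$. As in \cite{GMS}, a set of points $X$ consists of $k$-rational points, and $2X$ is defined by $\bigcap_{p\in X}I_p^2$. We use one letter for a curve and for its defining form.

Let $Z\subset\PP^2$ be a zero-dimensional scheme with Hilbert function $h_Z$, and let $r$ be the least degree of a curve containing $Z$. The first difference $\Delta h_Z$ begins with $1,2,\dots,r$ and is non-increasing from then on.

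\begin{definition}
The {\em type} of $Z$ is $\tp(Z)=(d_1,\dots,d_r)$, where $d_i$ is the number of $t$ with $\Delta h_Z(t)\ge i$. Its {\em character} is the sequence $\chi_i=d_i+i-1$.
\end{definition}

These are the type vector used in \cite{GMS}, written in the opposite order, and the numerical character of Gruson and Peskine (see \cite{EP}). We have $d_1>\dots>d_r>0$ and
\begin{equation}\label{hvector}
\Delta h_Z(t)=\#\{i : i-1\le t<\chi_i\}.
\end{equation}
Any strictly decreasing sequence $T$ of positive integers, possibly empty, will be called a type. It defines a function $h_T$ by (\ref{hvector}). The sum of its entries is denoted $|T|$, so $|\tp(Z)|=\deg Z$.

If $W\subseteq Z$ then $\Delta h_W\le\Delta h_Z$, as one sees by reducing modulo a general linear form. If moreover $W$ lies on a curve of degree $c\le r$, then $\Delta h_W\le c$, and so
\begin{equation}\label{subscheme}
\deg W\le d_1+\dots+d_c.
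\end{equation}
If $Z$ is linked to $Y$ by a complete intersection $C$ of curves of degrees $a$ and $b$, then the local lengths of $Z$ and $Y$ add up to those of $C$, and by \cite{DGO}
\begin{equation}\label{link}
\Delta h_Z(t)=\Delta h_C(t)-\Delta h_Y(a+b-2-t).
\end{equation}

For a curve $G$ we call $Z\cap G$ the {\em trace}, and the scheme $Z:G$ defined by $I_Z:G$ the {\em residual}. Their degrees add up to $\deg Z$. Suppose that $Z$ consists of simple and double points. Passing to $Z:G$ lowers the multiplicity of each point $p$ by the multiplicity of $G$ at $p$, stopping at $0$. At a point of $Z$ lying on $G$, the trace has length $1$ if the point is simple, length $2$ if it is double and $G$ is smooth there, and length $3$ otherwise.

The next lemma is the theorem of Davis \cite{D}; see also Ellia and Peskine \cite{EP}. We recall a proof, to make clear that it holds over our field $k$.

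\begin{lemma}\label{davis}
Let $\tp(Z)=(d_1,\dots,d_r)$, and suppose that $a=r$ or that $d_a\ge d_{a+1}+3$. Then there is a curve $G$ of degree $a$ with
\[
\tp(Z\cap G)=(d_1,\dots,d_a),\qquad \tp(Z:G)=(d_{a+1},\dots,d_r).
\]
If $a<r$, then $G$ is the greatest common divisor of the forms of degree $\chi_a-1$ in $I_Z$.
\end{lemma}

\begin{proof}
Let $F\in I_Z$ have degree $r$. If $a=r$ take $G=F$. Otherwise choose coordinates in which $F$ is monic in $z$. The module $\mathcal M=I_Z/(F)$ has depth $2$, so it is free over $k[x,y]$. By (\ref{hvector}) it has a basis in degrees $\chi_1,\dots,\chi_r$. Since $\chi_a\ge\chi_{a+1}+2$, the span $\mathcal M'$ of the last $r-a$ basis elements is stable under multiplication by $z$.

As $\mathcal M$ has full rank in $R/(F)$, the characteristic polynomial of $z$ on $\mathcal M$ is $F$. Thus $F=GG'$, where $G$ and $G'$ are the characteristic polynomials on $\mathcal M/\mathcal M'$ and $\mathcal M'$. By Cayley--Hamilton $G'\mathcal M'=0$, so $\mathcal M'\subseteq (G)/(F)$. Both modules have rank $r-a$ and $\mathcal M/\mathcal M'$ is free, so $\mathcal M'=\mathcal M\cap (G)/(F)$. Therefore
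\[
(I_Z+(G))/(G)\cong\mathcal M/\mathcal M',\qquad (I_Z:G)/(G')\cong\mathcal M'(a).
\]
The first module has depth $2$, so $I_Z+(G)$ is saturated. The two types can now be read from the degrees of the bases.

Finally, let $t=\chi_a-1$. Then $(\mathcal M/\mathcal M')_t=0$, so $G$ divides all of $(I_Z)_t\neq0$. A common factor of degree $c$ forces $c\le\Delta h_Z(t)=a$.
\end{proof}

We also need a converse. For lines this is the residuation argument of \cite{CHT}.

\begin{lemma}\label{glue}
Let $G$ be a curve of degree $a$. If $\tp(Z\cap G)=(d_1,\dots,d_a)$ and $\tp(Z:G)=(d_{a+1},\dots,d_r)$ with $d_a>d_{a+1}$, then $\tp(Z)=(d_1,\dots,d_r)$. If $d_a\ge d_{a+1}+3$, then $G$ is the curve of Lemma \ref{davis}.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to\mathcal I_{Z:G}(t-a)\to\mathcal I_Z(t)\to\mathcal I_{Z\cap G|G}(t)\to0 .
\]
For $t<d_a+a-1$ the sheaf on the right has no sections, so $G$ divides all of $(I_Z)_t$. For the remaining $t$ the sheaf on the left has no $H^1$. So the sequence is always exact on global sections, and $h_Z(t)=h_{Z\cap G}(t)+h_{Z:G}(t-a)$.
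\end{proof}

\begin{notation}
Let $L=(\ell_1,\dots,\ell_r)$ be a list of distinct lines and $S$ a finite set of points. We write $c_L(S)=(c_1,\dots,c_r)$ to mean that $S$ lies on the union of the lines, and that for each $i$ exactly $c_i$ points of $S$ lie on $\ell_i$ and on no earlier line. We say that these points are {\em counted on} $\ell_i$.
\end{notation}

Applying the two lemmas repeatedly with $a=1$ gives the familiar facts about $k$-configurations.

\begin{corollary}\label{kconfig}
If $c_L(S)$ is a type, then $\tp(S)=c_L(S)$. Conversely, if consecutive entries of $\tp(S)$ differ by at least $3$, then $\tp(S)=c_L(S)$ for some list $L$.
\end{corollary}

\section{Arrangements of lines with prescribed triple points}

In this section $f$ is a finite system of polynomial equations with integer coefficients. We translate it into a problem about distinct lines and distinct points. The first step is to make sure that different unknowns can take different values.

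\begin{lemma}\label{distinct}
From $f$ one can compute in polynomial time a system $f'$ in unknowns $y_1,\dots,y_q$, consisting of $y_1=1$ and of equations $y_i+y_j=y_l$ and $y_iy_j=y_l$, with the following property over every field. The solutions of $f'$ are parametrized bijectively, by polynomial maps in both directions, by a solution of $f$ together with some free parameters. For each fixed solution of $f$, the $y_i$ are nonzero and pairwise distinct as polynomials in the parameters.
\end{lemma}

\begin{proof}
By naming the intermediate results in an evaluation of the equations, we may assume that $f$ consists of equations $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$. Substitute $x_i=u_i+v_i+w_i$. Each equation takes the form $\sum_{i=1}^e\epsilon_im_i=0$, where $\epsilon_i=\pm1$ and the $m_i$ are monomials of degree at most $2$ in the $u$'s, $v$'s and $w$'s. Take one unknown for $1$, one for each $u_i,v_i,w_i$, and one for each quadratic monomial that occurs, the latter with its defining equation.

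For each equation $\sum\epsilon_im_i=0$ take new unknowns $t_0,\dots,t_e$, and further unknowns for the successive partial sums of
\[
t_0+t_1+\epsilon_1m_1+t_2+\epsilon_2m_2+\dots+t_e+\epsilon_em_e-t_1-t_2-\dots-t_e,
\]
using $t_0$ itself for both the first and the last partial sum. Each step is an equation of the form $y+y'=y''$. Together these equations determine the partial sums and impose only the condition $\sum\epsilon_im_i=0$.

The free parameters are the $u$'s, $v$'s and $t$'s. For fixed $x$, the polynomials $u_i$, $v_i$, $w_i=x_i-u_i-v_i$ have degree one and no two are proportional. So distinct monomials in them are distinct polynomials. Apart from $t_0$, each partial sum involves $t_0$ and at least one other $t_i$ belonging to its equation. Two such sums involve the same $t$'s only if they differ by some $\pm m_i\ne0$. Hence all the unknowns are nonzero and distinct.
\end{proof}

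\begin{definition}
A {\em triple system} consists of an integer $N$ and a list of $K\ge1$ three-element subsets of $\{1,\dots,N\}$. A {\em realization} is a list of $N$ distinct lines in $\PP^2(k)$ such that each of the $K$ triples is concurrent and the $K$ points of concurrence are distinct. Further concurrences are allowed.
\end{definition}

\begin{proposition}\label{staudt}
From $f$ one can compute in polynomial time a triple system which, for every infinite field $k$, has a realization over $k$ if and only if $f$ has a solution in $k$.

If $k$ is algebraically closed and $\mathcal V$ is the reduced variety of solutions of $f$, then the reduced variety $\mathcal A$ of realizations is isomorphic to an open subset of $\mathcal V\times PGL_3\times\mathbb A^m$, for some $m$, which projects onto $\mathcal V$.
\end{proposition}

\begin{proof}
We begin with von Staudt's construction for $f'$. Put $y_0=0$. Take lines $\ell_\infty$, $\sV_i$, $\sH_i$ $(0\le i\le q)$ and $\sM_i$, $\sA_i$ $(1\le i\le q)$. They are meant to be the line at infinity and the lines
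\begin{equation}\label{lines}
\sV_i: x=y_i,\qquad \sH_i: y=y_i,\qquad \sM_i: y=y_ix,\qquad \sA_i: x+y=y_i .
\end{equation}
For $1\le i\le q$ consider the triples
\begin{gather*}
(\ell_\infty,\sV_0,\sV_i),\quad(\ell_\infty,\sH_0,\sH_i),\quad(\sV_0,\sH_0,\sM_i),\quad(\sV_i,\sH_i,\sM_1),\\
(\sV_1,\sH_i,\sM_i),\quad(\sV_i,\sH_0,\sA_i),\quad(\sV_0,\sH_i,\sA_i).
\end{gather*}
Add $(\sV_i,\sH_j,\sA_l)$ for each equation $y_i+y_j=y_l$, and $(\sM_i,\sV_j,\sH_l)$ for each equation $y_iy_j=y_l$.

A solution of $f'$ with distinct nonzero coordinates gives distinct lines (\ref{lines}) for which all these triples are concurrent. Conversely, suppose we have distinct lines with these concurrences, and that $\ell_\infty,\sV_0,\sH_0$ are not concurrent. There are unique affine coordinates on the complement of $\ell_\infty$ in which $\sV_0,\sV_1,\sH_0,\sH_1$ are $x=0$, $x=1$, $y=0$, $y=1$. The displayed triples, read in order, show that the lines have the form (\ref{lines}). The remaining triples then say that the $y_i$ solve $f'$.

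The points of concurrence need not be distinct, and we remedy this by Desargues' theorem. Keep the two triples $(\ell_\infty,\sV_0,\sV_1)$ and $(\ell_\infty,\sH_0,\sH_1)$. Their points are distinct exactly when $\ell_\infty,\sV_0,\sH_0$ are not concurrent. For each other triple $(\lambda_1,\lambda_2,\lambda_3)$, introduce seven new lines $\alpha_{ij}$, $\beta_{ij}$, $\gamma$, where $ij$ runs over the unordered pairs in $\{1,2,3\}$. Replace the triple by the nine triples
\[
(\lambda_i,\alpha_{ij},\alpha_{il}),\qquad(\lambda_i,\beta_{ij},\beta_{il}),\qquad(\alpha_{ij},\beta_{ij},\gamma)\qquad(\{i,j,l\}=\{1,2,3\}).
\]
This is our triple system.

In a realization we can scale the forms so that $\alpha_{ij}-\beta_{ij}=\gamma$. Then $\alpha_{ij}-\alpha_{il}=\beta_{ij}-\beta_{il}$ is a nonzero form vanishing at two distinct points of $\lambda_i$, so it defines $\lambda_i$. These three differences are linearly dependent. Hence $\lambda_1,\lambda_2,\lambda_3$ are concurrent, and we obtain a solution of $f$. Moreover, if we fix the equation of $\lambda_1$ and scale so that $\lambda_1+\lambda_2+\lambda_3=0$, there are unique linear forms $\phi,\psi$ such that, after a common rescaling,
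\begin{gather*}
(\alpha_{12},\alpha_{13},\alpha_{23})=(\phi,\ \phi-\lambda_1,\ \phi+\lambda_2),\\
(\beta_{12},\beta_{13},\beta_{23})=(\psi,\ \psi-\lambda_1,\ \psi+\lambda_2),\qquad\gamma=\phi-\psi .
\end{gather*}

Conversely, start from a solution of $f$. Since $k$ is infinite, we can choose the parameters in Lemma \ref{distinct} so that the $y_i$ are distinct and nonzero. Treat the triples one at a time, using the last formulas with general $\phi$ and $\psi$. The nine concurrences hold, and the seven lines are distinct and new. The points of the first six triples are general points of the $\lambda_i$, the two on each line being independent. Each of the last three is a general point of the plane. No two of these three coincide, since the common point would lie on some $\alpha_{ij}\cap\alpha_{il}\subset\lambda_i$. So the nine points are distinct and new, and we get a realization.

We have shown that a realization amounts to a solution of $f$, a coordinate system, the parameters of Lemma \ref{distinct} and the forms $\phi,\psi$, subject to the open condition that the lines and the points be distinct. These data are recovered from the lines by solving linear systems with unique solutions, so they are regular on $\mathcal A$. This proves the last assertion.
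\end{proof}

\section{Overlapping sets of reduced points}

We next show how to force concurrences by prescribing the types of some reduced sets and of some of their unions. The idea is contained in the following example.

\begin{example}\label{three}
Let $\lambda_1,\lambda_2,\lambda_3$ be distinct lines, and suppose that a set $S$ has the following counts in the three cyclic orders:
\begin{gather*}
c_{(\lambda_1,\lambda_2,\lambda_3)}(S)=(11,30,20),\qquad
c_{(\lambda_2,\lambda_3,\lambda_1)}(S)=(31,20,10),\\
c_{(\lambda_3,\lambda_1,\lambda_2)}(S)=(21,10,30).
\end{gather*}
The first entries say that the lines contain $11$, $31$ and $21$ points of $S$. The second entries then say that any two of them share one point of $S$. Since $|S|=61=63-3+1$, inclusion and exclusion shows that a point of $S$ lies on all three lines.

Conversely, if the lines are concurrent, then their common point together with $10$, $30$ and $20$ other points on $\lambda_1$, $\lambda_2$ and $\lambda_3$ has these counts. \qed
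\end{example}

The type of $S$ gives only one of the three counts. We obtain the others by adjoining to $S$ a much larger set, which dictates the order of the lines.

\begin{lemma}\label{ruler}
Let $U$ and $S$ be disjoint finite sets and $c_L(U)=d=(d_1,\dots,d_r)$. Assume $d_i-d_{i+1}>|S|+r+2$ for $1\le i\le r$, where $d_{r+1}=0$. If $\tp(U\cup S)=d+c$ with $c\in\mathbb Z_{\ge0}^r$, then $c_L(S)=c$.
\end{lemma}

\begin{proof}
By Corollary \ref{kconfig} there is a list $L'$ of $r$ lines with $c_{L'}(U\cup S)=d+c$. Each line of $L$ contains more than $r$ points of $U$, so it belongs to $L'$. If the two lists first differ in position $i$, then $\ell'_i=\ell_m$ for some $m>i$. This line contains at most $d_m+r+|S|<d_i$ points of $U\cup S$, a contradiction. So $L'=L$, and we subtract $c_L(U)$.
\end{proof}

\begin{definition}\label{pattern}
Let $K\ge1$ and $s=4K$, and put $\pi(j)=\max(0,j-K)$ for $1\le j\le s$. Thus $\pi$ is the parent function of a tree with root $0$ and with $K$ legs $(\kappa,K+\kappa,2K+\kappa,3K+\kappa)$, $1\le\kappa\le K$. A {\em pattern} is a collection of types $\Theta_j,\Phi_j$ $(0\le j\le s)$ such that $\Theta_0$ is empty and
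\[
|\Phi_j|=|\Theta_j|+\sum_{\pi(i)=j}|\Theta_i| .
\]
A {\em realization} is a collection of pairwise disjoint sets $S_j\subset\PP^2(k)$ such that
\[
\tp(S_j)=\Theta_j\quad\text{and}\quad\tp(Y_j)=\Phi_j,\quad\text{where } Y_j=S_j\cup\bigcup_{\pi(i)=j}S_i .
\]
\end{definition}

\begin{proposition}\label{topattern}
To a triple system one can attach a pattern, whose entries are bounded by a polynomial in $N$ and $K$, which has a realization over the same infinite fields.
\end{proposition}

\begin{proof}
Put $d=1000N\cdot(N,N-1,\dots,1)$ and $\Phi_0=Kd$. If the $\kappa$-th triple is $i<j<l$, prescribe the following types along the $\kappa$-th leg, where $e_1,\dots,e_N$ are the unit vectors.
\[
\begin{array}{c|c|c}
\text{index}&\Theta&\Phi\\ \hline
\kappa&d&d+300e_i+200e_j+100e_l\\
K+\kappa&(300,200,100)&(311,230,120)\\
2K+\kappa&(31,20,10)&(321,210,130)\\
3K+\kappa&(300,200,100)&(300,200,100)
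\end{array}
\]

Suppose that $L=(\ell_1,\dots,\ell_N)$ realizes the triple system, and write $(\lambda_1,\lambda_2,\lambda_3)=(\ell_i,\ell_j,\ell_l)$. Choose $S_\kappa$ with $c_L(S_\kappa)=d$. Choose $S_{K+\kappa}$ with $300,200,100$ points on $\lambda_1,\lambda_2,\lambda_3$, and $S_{3K+\kappa}$ with $300,200,100$ points on $\lambda_3,\lambda_1,\lambda_2$. Let $S_{2K+\kappa}$ be as in Example \ref{three}. Apart from the $K$ points of concurrence, which are distinct, we take all the points to be distinct and to lie on only one line of $L$. By Corollary \ref{kconfig} this is a realization of the pattern.

Conversely, take a realization of the pattern. By Corollary \ref{kconfig} there are lists $L$ and $L_\kappa$ with $c_L(Y_0)=Kd$ and $c_{L_\kappa}(S_\kappa)=d$. Each line of $L_\kappa$ contains more than $N$ points of $Y_0$, so $L_\kappa$ is a permutation of $L$. Suppose that all the $L_\kappa$ agree with $L$ before position $m$. The number of points of $S_\kappa$ which $L$ counts on $\ell_m$ is $d_m$ if $\ell_m$ is the $m$-th line of $L_\kappa$. Otherwise it is at most $d_{m+1}+N<d_m$. These numbers add up to $Kd_m$, so the first alternative always holds. Hence $L_\kappa=L$ for all $\kappa$.

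Now fix $\kappa$, and put $(\lambda_1,\lambda_2,\lambda_3)=(\ell_i,\ell_j,\ell_l)$ and $S=S_{2K+\kappa}$. Lemma \ref{ruler}, applied to $Y_\kappa$, gives $c_L(S_{K+\kappa})=300e_i+200e_j+100e_l$. In particular $c_{(\lambda_1,\lambda_2,\lambda_3)}(S_{K+\kappa})=(300,200,100)$. The same lemma, applied to $Y_{K+\kappa}$, gives $c_{(\lambda_1,\lambda_2,\lambda_3)}(S)=(11,30,20)$. Thus
\[
|S\cap\lambda_1|=11,\qquad 30\le|S\cap\lambda_2|\le31,\qquad20\le|S\cap\lambda_3|\le22,
\]
and any other line contains at most three points of $S$.

The type of $S$ gives a list with counts $(31,20,10)$. Lemma \ref{ruler}, applied to $Y_{2K+\kappa}$ with $U=S_{3K+\kappa}$, gives a list with counts $(21,10,30)$. In a list of three lines, each line contains at most two more points than are counted on it. So these lists must be $(\lambda_2,\lambda_3,\lambda_1)$ and $(\lambda_3,\lambda_1,\lambda_2)$. By Example \ref{three} the three lines meet at a point of $S_{2K+\kappa}$. These sets are disjoint for different $\kappa$, so $L$ realizes the triple system.
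\end{proof}

\section{Passing to double point schemes}

We now store an entire pattern in the Hilbert function of one double point scheme.

\begin{example}
Let curves $G$ and $P$ meet transversally in $E\sqcup A\sqcup B$. Suppose that a scheme is double at the points of $E\cup A$, is simple at those of $B$, and has no other points on $G$. Its trace on $G$ is the divisor $2E+2A+B$, which is linked to $B$ by $(G,P^2)$. Pass to the residual, remove the points of $A$ by means of other curves, and take the trace on $G$ again. It is now $E$, which is linked to $A\cup B$ by $(G,P)$. So the two traces record the types of $B$ and of $A\cup B$. \qed
\end{example}

Our task is to show that the Hilbert function alone can force this situation.

\begin{notation}
Let $\Theta$ be a type and $b>a\ge|\Theta|+2$. Let $C$ be a complete intersection of curves of degrees $a$ and $b$. We denote by $\Lambda(a,b;\Theta)$ the type whose difference function is
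\[
\Delta h_C(t)-\Delta h_\Theta(a+b-2-t).
\]
This function agrees with $\Delta h_C$ for $t\le b$. For $b-1\le t\le a+b-2$ it equals $u+1-\Delta h_\Theta(u)$, where $u=a+b-2-t$, and this is non-negative and non-decreasing in $u$. So it does come from a type. That type has $a$ entries, all between $b-a$ and $b+a$, and their sum is $ab-|\Theta|$. Its character lies in $[b,b+a-1]$.
\end{notation}

A set of type $\Lambda(a,b;\Phi)$ need not lie in a complete intersection of degrees $a$ and $b$. It does, however, if its double on the curve also has the right type.

\begin{lemma}\label{ci}
Let $b>a\ge\max(2|\Phi|,|\Theta|)+2$. Let $E$ be a set of smooth points of a curve $G$ of degree $a$, and let $\Gamma\subset G$ be a zero-dimensional scheme containing the divisor $2E\cap G$. Assume that
\[
\tp(E)=\Lambda(a,b;\Phi),\qquad\tp(\Gamma)=\Lambda(a,2b;\Theta).
\]
Then there is a form $P\in I_E$ of degree $b$, having no factor in common with $G$, such that $P^2\in I_\Gamma$.
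\end{lemma}

\begin{proof}
In degree $b$ the Hilbert function of $E$ is that of a complete intersection of degrees $a$ and $b$. So there is a form $P\in(I_E)_b$ not divisible by $G$. Suppose that $Q=\gcd(G,P)$ has degree $c$ with $0<c<a$. By B\'ezout's theorem for $G/Q$ and $P/Q$, at most $(a-c)(b-c)$ points of $E$ lie off $Q$. So at least $c(a+b-c)-|\Phi|$ of them lie on $Q$. Near each of these, $Q$ coincides with $G$, because $G$ is smooth there. Therefore
\[
\deg(\Gamma\cap Q)\ge2c(a+b-c)-2|\Phi| .
\]
On the other hand, the $i$-th entry of $\tp(\Gamma)$ is at most $2b+a+1-2i$, which is its value for a complete intersection. By (\ref{subscheme}), $\deg(\Gamma\cap Q)\le c(2b+a-c)$. Together these give $a-1\le c(a-c)\le2|\Phi|$, contrary to hypothesis. So $G$ and $P$ have no common factor.

Put $E'=2E\cap G$. It is linked by $(G,P^2)$ to a scheme of degree $2|\Phi|\le a-2$, whose difference function vanishes from degree $a-2$ on. By (\ref{link}), $(I_{E'})_{2b}=(G,P^2)_{2b}$. The subspace $(I_\Gamma)_{2b}\subseteq(I_{E'})_{2b}$ has this same dimension, by the hypothesis on $\tp(\Gamma)$. Hence it contains $P^2$.
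\end{proof}

The second ingredient says that the curves supplied by Davis' theorem come in pairs.

\begin{lemma}\label{pairs}
Let $k$ be algebraically closed, $D\ge1$ and $M=13D^2$. Suppose that $\tp(2X)$ has at most $D$ entries, each within $D$ of a multiple $\beta\ge0$ of $M$. Group the entries into blocks according to $\beta$. Applying Lemma \ref{davis} to the blocks in decreasing order, we get curves $F_\beta$ such that the successive traces $\Gamma_\beta$ have the blocks as their types, and the last residual is empty. (For an empty block put $F_\beta=1$.)

Then every irreducible factor of $\prod_{\beta>0}F_\beta$ occurs in this product exactly twice: once in $F_{2\gamma}$ and once in $F_\gamma$, for some $\gamma$.
\end{lemma}

\begin{proof}
Factor each $F_\beta$, including $F_0$, and take residuals one irreducible factor at a time. Consider the step belonging to a factor $C$ of $F_\beta$. Let $c=\deg C$, and let $w$ be the degree of the trace at this step. That trace is a subscheme of $\Gamma_\beta\cap C$, so $w\le c(\beta+D)$ by (\ref{subscheme}). The numbers $w$ for all the factors of $F_\beta$ add up to $\deg\Gamma_\beta\ge(\beta-D)\deg F_\beta$. As $\deg F_\beta\le D$, it follows that $|w-c\beta|\le2D^2$.

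The reduced curve underlying $\prod_\beta F_\beta$ has degree at most $D$. By the genus formula and B\'ezout's theorem it has at most $\binom D2$ singular points, and these contribute at most $2D^2$ to $w$. Let $x_C$ be the number of the other points of $X$ on $C$. Each of them contributes $\nu$ to $w$, where $\nu=2$ at the first occurrence of $C$, $\nu=1$ at the second, and $\nu=0$ afterwards. Hence
\begin{equation}\label{density}
|\nu x_C/c-\beta|\le4D^2 .
\end{equation}

Suppose that $C$ first occurs in $F_\beta$ with $\beta>0$. Then $x_C>0$ by (\ref{density}). Since the last residual is empty, $C$ occurs a second time, say in $F_\gamma$. Now (\ref{density}) gives $|\beta-2\gamma|\le12D^2<M$, so $\beta=2\gamma$. It also shows that a third occurrence is possible only in $F_0$.
\end{proof}

\begin{notation}\label{numbers}
Fix a pattern, with $s=4K$. Put
\[
a=2\max_j|\Phi_j|+2,\qquad D_0=(s+1)a,\qquad D=6D_0,\qquad M=13D^2 .
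\]
For $0\le j\le s$ write $j=qK+\rho$ with $0\le\rho<K$, and set
\[
b_j=2^{4-q}\,m_jM,\qquad\text{where } m_j=15K-5\rho+q .
\]
The $m_j$ are distinct and lie strictly between $10K$ and $20K$. Moreover $m_{j+K}=m_j+1$. Passing from $j$ to $j+K+1$ either raises $q$ by $1$ and lowers $m_j$ by $4$, or raises $q$ by $2$. From these remarks we get:
\begin{itemize}
\item[(B1)] $b_0>\dots>b_s$, and no quotient $b_i/b_j$ with $i\ne j$ is a power of $2$;
\item[(B2)] for $i>j$, we have $2b_i>b_j$ if and only if $i\le j+K$.
\end{itemize}
Let $T$ be the type obtained by concatenating, in decreasing order, the $2s+2$ blocks
\[
\Lambda(a,2b_j;\Theta_j)\quad\text{and}\quad\Lambda(a,b_j;\Phi_j)\qquad(0\le j\le s).
\]
Let $T^0$ be the concatenation of the $s+1$ blocks $\Lambda(a,b_j;\Theta_j)$. Since $\sum|\Phi_j|=2\sum|\Theta_j|$, we have $|T|=3|T^0|$.
\end{notation}

\begin{definition}\label{assembled}
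Let $(S_j)$ be a realization of the pattern, and let $G_j,P_j$ be curves of degrees $a,b_j$. Put $F_{2b_j}=F_{b_j}=G_j$, and list the $F_\beta$ in decreasing order of $\beta$. Suppose that:
\begin{itemize}
\item[(A1)] $G_j\cap P_j$ consists of $ab_j$ distinct points, namely $Y_j$ and a complementary set $E_j$;
\item[(A2)] the first two terms of the list which pass through a point of $S_j$ are $F_{2b_{\pi(j)}}$ and $F_{2b_j}$, and the first two which pass through a point of $E_j$ are $F_{2b_j}$ and $F_{b_j}$.
\end{itemize}
Then we say that $X=\bigcup_j(S_j\cup E_j)$ is {\em assembled} from the realization.
\end{definition}

\begin{theorem}\label{store}
Fix a pattern, and let $T$ and $T^0$ be as above.
\begin{itemize}
\item[(a)] From every realization one can assemble a set $X$.
\item[(b)] If $X$ is assembled from a realization, then $\tp(2X)=T$ and $\tp(X)=T^0$.
\item[(c)] Every set $X$ with $\tp(2X)=T$ is assembled from a realization.
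\end{itemize}
\end{theorem}

\begin{proof}
For (a), let $G_j$ and $P_j$ be unions of $a$ and $b_j$ lines, each union having one line through each point of $Y_j$. Choose the lines one at a time. Since $k$ is infinite, we can arrange that they are distinct, that they contain no points of $\bigcup S_j$ except the prescribed ones, and that no three meet outside $\bigcup S_j$. Then (A1) holds. A point of $E_j$ lies on no $G_i$ other than $G_j$, and a point of $S_j$ lies only on $G_{\pi(j)}$ and $G_j$. As $2b_{\pi(j)}>2b_j>b_{\pi(j)}$ by (B2), we get (A2).

For (b), put $A_j=Y_j\setminus S_j$ and take successive residuals of $2X$ with respect to the $F_\beta$. By (A1), $G_j$ is smooth along $E_j\cup Y_j$. By (A2), the trace on $F_{2b_j}$ is therefore the divisor $2E_j+2A_j+S_j$, the trace on $F_{b_j}$ is $E_j$, and the last residual is empty. These traces are linked to $S_j$ by $(G_j,P_j^2)$ and to $Y_j$ by $(G_j,P_j)$. By (\ref{link}) their types are the blocks of $T$, so $\tp(2X)=T$ by Lemma \ref{glue}. In the same way, the successive traces of $X$ on $G_0,\dots,G_s$ are the sets $E_j\cup A_j$, which are linked to $S_j$ by $(G_j,P_j)$. So $\tp(X)=T^0$.

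We prove (c) in three steps. The curves $F_\beta$ and $P_j$ below are defined over $k$, and in studying them we may pass to the algebraic closure.

\medskip\noindent{\bf Step 1: the curves.} Let $F_\beta$ and $\Gamma_\beta$ be as in Lemma \ref{pairs}. By (B1), the only pairs $(2\gamma,\gamma)$ of indices of non-empty blocks are the $(2b_j,b_j)$. So $F_{2b_j}$ and $F_{b_j}$ are one and the same curve $G_j$, of degree $a$.

Consider a point of $\Gamma_{b_j}$. It lies on $F_{2b_j}$ and has nevertheless survived until $F_{b_j}$. So $G_j$ is smooth there, no other term before $F_{b_j}$ passes through it, and it is simple when $F_{b_j}$ is reached. Thus $E_j:=\Gamma_{b_j}$ is a reduced set of smooth points of $G_j$, and $\Gamma_{2b_j}\supseteq 2E_j\cap G_j$.

Lemma \ref{ci} now gives a curve $P_j$ of degree $b_j$. By (\ref{link}), $(G_j,P_j)$ links $E_j$ to a scheme $Y'_j$ of type $\Phi_j$, and $(G_j,P_j^2)$ links $\Gamma_{2b_j}$ to a scheme $W_j$ of type $\Theta_j$.

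\medskip\noindent{\bf Step 2: parity.} Let $S_j\subseteq X$ be the set of points at which $\Gamma_{2b_j}$ has length $1$. These are the points of $G_j$ which are simple when $F_{2b_j}$ is reached. They disappear at that step, so the $S_j$ are pairwise disjoint. The scheme $G_j\cap P_j^2$ has even length at every point. Hence $S_j\subseteq W_j$, and
\begin{equation}\label{parity}
|S_j|\le|\Theta_j| .
\end{equation}

Call $j$ {\em tight} if equality holds, and suppose that this is so. Then $W_j=S_j$ as schemes. Consequently $G_j\cap P_j^2$ has length $2$ at the points of $S_j$. At its other points it coincides with $\Gamma_{2b_j}$, so its length there is even and at most $3$, hence again $2$. Thus $G_j\cap P_j$ is reduced, and it is the support of $\Gamma_{2b_j}$. We can write $Y'_j=S_j\sqcup A_j$, where
\begin{equation}\label{supply}
|A_j|=|\Phi_j|-|\Theta_j|=\sum_{\pi(i)=j}|\Theta_i| .
\end{equation}
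Here $E_j\sqcup A_j$ is the set of points of $X$ for which $F_{2b_j}$ is the first term passing through them, and $G_j$ is smooth at these points. In particular, the sets $A_j$ belonging to different tight indices are disjoint.

A point of $A_j$ is simple just after $F_{2b_j}$. As it is not in $E_j$, it is removed by some $F_\beta$ with $2b_j>\beta>b_j$. It is in no $E_i$ with $i\ne j$, since the first term through a point of $E_i$ is $F_{2b_i}$. So $\beta=2b_i$ for some $i$, and by (B2)
\begin{equation}\label{window}
A_j\subseteq\bigcup_{j<i\le\min(j+K,\,s)}S_i .
\end{equation}

\medskip\noindent{\bf Step 3: counting.} We show by induction on $j$ that $j$ and its children are tight, and that $A_j=\bigcup_{\pi(i)=j}S_i$.

The index $0$ is tight because $\Theta_0$ is empty, and an index $j>0$ is tight by the statement for $\pi(j)$. Every index $i$ in (\ref{window}) has $\pi(i)\le j$. If $\pi(i)<j$, then $S_i\subseteq A_{\pi(i)}$ by induction, so $S_i$ does not meet $A_j$. Hence $A_j\subseteq\bigcup_{\pi(i)=j}S_i$. Comparing (\ref{parity}) with (\ref{supply}), we see that equality holds and that the children of $j$ are tight.

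It follows that $\tp(S_j)=\Theta_j$ and $Y_j=Y'_j$ for all $j$. So the $S_j$ realize the pattern. Conditions (A1) and (A2) were established along the way. Finally, the first term through any point of $X$ is some $F_{2b_j}$, so $X=\bigcup(E_j\cup A_j)=\bigcup(E_j\cup S_j)$.
\end{proof}

\section{Which functions are Hilbert functions of double points?}

In statements about running time, a Hilbert function is given by the list of its values up to the degree in which it becomes constant.

\begin{theorem}\label{main}
From a finite system $f$ of polynomial equations with integer coefficients one can compute, in polynomial time, functions $h$ and $H$ such that the following hold for every infinite field $k$.
\begin{itemize}
\item[(a)] There is a finite set $X\subset\PP^2(k)$ with $h_{2X}=H$ if and only if $f$ has a solution in $k$.
\item[(b)] Every such set has $h_X=h$.
\end{itemize}
\end{theorem}

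\begin{proof}
Pass from $f$ to a triple system by Proposition \ref{staudt}, and from there to a pattern by Proposition \ref{topattern}. Take $H=h_T$ and $h=h_{T^0}$, and apply Theorem \ref{store}. None of these data depends on $k$. All the integers in Notation \ref{numbers} are given by explicit formulas and are bounded by a polynomial in $N$ and $K$.
\end{proof}

Let $\mathcal H(k)$ denote the set of Hilbert functions of double point schemes in $\PP^2(k)$.

\begin{corollary}\label{consequences}
Let $k$ range over infinite fields.
\begin{itemize}
\item[(a)] For each prime $p$ there is a function which lies in $\mathcal H(k)$ exactly when $k$ has characteristic $p$, and another which does so exactly when the characteristic is not $p$.
\item[(b)] For each $g\in\mathbb Z[x]$ there is a function which lies in $\mathcal H(k)$ exactly when $g$ has a root in $k$. In particular, number fields with the same set $\mathcal H$ are isomorphic.
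\item[(c)] Membership in $\mathcal H(k)$ is equivalent, under polynomial time reductions, to solvability in $k$ of systems of equations with integer coefficients. It is NP-hard for every $k$, and for $k=\mathbb R$ it is complete for the existential theory of the reals. The same is true if the Hilbert function of the support is also prescribed.
\item[(d)] The set $\mathcal H(\mathbb Q)$ is decidable if and only if Hilbert's tenth problem over $\mathbb Q$ is decidable.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) and (b) use the equations $p=0$, $px=1$ and $g(x)=0$. Two number fields in which the same integer polynomials have roots embed in each other.

One reduction in (c) is Theorem \ref{main}. For the other, note that $H$ determines the number of points, and that we may look for them in an affine chart. Each value of $H$, or of $h$, is the rank of a matrix whose entries are monomials in their coordinates, or first derivatives of such monomials. A matrix has a given rank exactly when invertible matrices carry it to the corresponding normal form. Two points are distinct exactly when some linear combination of the differences of their coordinates equals $1$. All this is a system of equations of polynomial size. NP-hardness follows because Boolean satisfiability can be written as a system of equations over any field. Part (d) follows from (c).
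\end{proof}

\begin{remark}
The main theorem of the recent preprint \cite{OAI} is that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Granting that theorem, no algorithm recognizes the Hilbert functions of double point schemes in $\PP^2(\mathbb Q)$. Nothing else in this paper depends on it. \qed
\end{remark}

Theorem \ref{store} describes {\it all} the sets $X$ with $h_{2X}=H$, so we can also describe the family that they form.

\begin{theorem}\label{strata}
Let $k$ be algebraically closed, let $\mathcal V$ be the reduced variety of solutions of $f$, and let $H$ be as in Theorem \ref{main}. Let $\Sigma$ be the locally closed set of ordered tuples $X$ of distinct points of $\PP^2$ with $h_{2X}=H$, with its reduced structure. Then there is a smooth surjective morphism $\Sigma\to\mathcal V$ which does not depend on the order of the points.
\end{theorem}

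\begin{proof}
The curves in Lemma \ref{davis} are unique in all the cases we have used. So the proofs of Theorem \ref{store} and Proposition \ref{topattern} attach to each $X$ a well defined point of the variety $\mathcal A$ of Proposition \ref{staudt}. This map is surjective, by Theorem \ref{store}(a),(b) and the last statement of Lemma \ref{glue}. It suffices to prove that it is a smooth morphism on each connected component $\Sigma'$ of $\Sigma$.

We first check that the role played by each point of the tuple is constant on $\Sigma'$. Let a scheme $Z$, consisting of distinct points with fixed multiplicities at most $2$, vary with constant type over a connected base. Let $G$ be the curve of Lemma \ref{davis} at a fixed gap, and let $t=\chi_a-1$ be as in that lemma. The spaces $(I_Z)_t$ form a vector bundle. Hence the pairs $(Z,G)$ with $G$ dividing all of $(I_Z)_t$ form a closed set, which is proper and bijective over the base, and therefore connected. On this set the local lengths of $Z\cap G$ are upper semicontinuous and have constant sum. So they are constant, and so are the multiplicities of $Z:G$.

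Applying this to $2X$ and its residuals, we find that the positions in the tuple of the points of each $E_j$ and each $S_j$ are constant on $\Sigma'$. Applying it to the sets $S_j$ and $Y_j$, we find the same for the points counted on each line. The $\kappa$-th point of concurrence is the only point counted on the first line of both $S_{2K+\kappa}$ and $Y_{K+\kappa}$, so its position is constant too. By the proof of Proposition \ref{topattern}, every other point of $\bigcup S_j$ is counted on one and the same line in all the lists in which it takes part.

With these roles fixed, let $\mathcal P$ be the variety which parametrizes the following successive choices:
\begin{itemize}
\item a point of $\mathcal A$, which determines the points of concurrence;
\item the remaining points of the $S_j$, each on its prescribed line;
\item a curve $G_j$ of degree $a$ through $Y_j$, and a nonzero element $P_j$ of $(I_{Y_j}/(G_j))_{b_j}$ up to scalars, for each $j$;
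\item an ordering of each residual set $E_j$.
\end{itemize}
We impose the open conditions that the points be distinct, that they be counted on their prescribed lines, and that (A1) and (A2) hold. Since $|Y_j|<a$, the set $Y_j$ imposes independent conditions in degrees $a$ and $b_j$. So $\mathcal P\to\mathcal A$ is a composite of projective bundles, open immersions and \'etale covers, and it is smooth.

By Theorem \ref{store}(b) there is a morphism $\mathcal P\to\Sigma$. The lines are spanned by points in fixed positions, and $G_j$ and $P_j$ are recovered from kernels of evaluation maps of constant rank at $E_j$. So this morphism is injective, and by Theorem \ref{store}(c) it has a regular inverse over $\Sigma'$. Thus $\Sigma'$ is isomorphic to an open subset of $\mathcal P$.
\end{proof}

\begin{remark}
Every singularity of a reduced variety defined over the prime field therefore occurs, up to a smooth factor, on one of the varieties $\Sigma$. Taking $\mathcal V$ finite, we get families with arbitrarily many connected components, even after forgetting the order of the points. By Theorem \ref{main}(b), all of this happens inside the smooth irreducible family of sets with one fixed Hilbert function $h$. \qed
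\end{remark}

\section{Beyond the plane}

Let $n\ge3$, and let $X$ lie in the plane $x_3=\dots=x_n=0$ of $\PP^n$. Modulo $(x_3,\dots,x_n)^2$, a form can be written as $F+\sum_{i\ge3}x_iF_i$, where $F$ and the $F_i$ are forms on the plane. It is singular along $X$ exactly when $F$ is singular along $X$ and the $F_i$ vanish on $X$. So the double point scheme of $X$ in $\PP^n$ has Hilbert function
\begin{equation}\label{cone}
h_{2X}(t)+(n-2)\,h_X(t-1),
\end{equation}
where $2X$ still denotes the scheme in the plane. To extend our theorem we have to show that, for the functions we constructed, the sum determines the two summands.

\begin{theorem}\label{higher}
Fix $n\ge3$, and let $f$, $h$ and $H$ be as in Theorem \ref{main}. Then $H_n(t)=H(t)+(n-2)h(t-1)$ is the Hilbert function of a double point scheme in $\PP^n(k)$ if and only if $f$ has a solution in $k$. Consequently Corollary \ref{consequences} holds in $\PP^n$.
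\end{theorem}

\begin{proof}
One direction follows from (\ref{cone}). For the other, suppose that the double point scheme of $X\subset\PP^n$ has Hilbert function $H_n$. If $X$ spans a linear space of dimension $e$, the quadrics singular along $X$ form a space of dimension $\binom{n-e+1}2$. So the value $H_n(2)=6+3(n-2)$ forces $e=2$, and
\begin{equation}\label{sum}
\Delta h_{2X}(t)+(n-2)\Delta h_X(t-1)=\Delta h_T(t)+(n-2)\Delta h_{T^0}(t-1).
\end{equation}
Since $|T|=3|T^0|$, summing over $t$ gives $|X|=|T^0|$. We will show that $\tp(X)=T^0$. Then $h_{2X}=H$ by (\ref{sum}), and Theorem \ref{main} applies. For this purpose we may take $k$ algebraically closed.

The right side of (\ref{sum}) is at most $nD_0$. So $\tp(X)$ has at most $nD_0/(n-2)\le3D_0$ entries. Squaring a curve of least degree through $X$, we see that $\tp(2X)$ has at most $D$ entries. Let $\mathcal C$ be the multiset consisting of the character of $2X$ and of $n-2$ copies of the character of $X$, the latter increased by $1$. Define $\mathcal C^*$ in the same way from $T$ and $T^0$. Taking differences in (\ref{sum}) and using (\ref{hvector}), we find that $\mathcal C$ and $\mathcal C^*$ have the same elements greater than $D$, with the same multiplicities. Every element of $\mathcal C^*$ lies in an interval $[\beta,\beta+2D_0]$ with $\beta$ equal to some $b_j$ or $2b_j$. Hence every entry of $\tp(2X)$ is within $D$ of $0$, of some $b_j$, or of some $2b_j$.

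By Lemma \ref{pairs} and (B1), $F_{2b_j}$ and $F_{b_j}$ are the same curve $G_j$, of some degree $a_j\ge0$, and $\prod G_j$ is reduced. Let $X_j$ be the set of points of $X$ lying on $G_j$ and on no $G_i$ with $i<j$. As in Step 1 of the proof of Theorem \ref{store}, $\Gamma_{b_j}$ is a reduced subset of $X_j$. The other points of $X_j$ are singular points of $\prod G_i$, so there are at most $\binom D2$ of them. Since $\Gamma_{b_j}\subseteq X_j\subset G_j$, the type of $X_j$ has exactly $a_j$ entries, all within $D^2$ of $b_j$. The points of $X$ on none of the $G_j$ number at most $\deg\Gamma_0\le D^2$. By Lemma \ref{glue}, $\tp(X)$ consists of the types of the $X_j$, followed possibly by entries which are at most $D^2$.

In particular, $X$ contributes nothing to $\mathcal C$ near $2b_j$. Counting the elements there gives $a_j=a$. For $t\le D$ we therefore have
\begin{gather*}
\Delta h_{2X}(t)\ge\min(t+1,2D_0)=\Delta h_T(t),\\
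\Delta h_X(t)\ge\min(t+1,D_0)=\Delta h_{T^0}(t).
\end{gather*}
By (\ref{sum}) we get $\Delta h_X(D_0)=D_0$. So $\tp(X)$ has exactly $D_0$ entries.

Finally, consider the $(n-1)a$ elements near $b_j$, which are the same for $\mathcal C$ and $\mathcal C^*$. Those coming from $T^0$ are at most $b_j+(j+1)a$, because $j$ blocks precede the block in question. Those coming from $T$ are at least $b_j+(j+1)a$, because the blocks with indices $2b_0,\dots,2b_j$ precede it. Thus $T^0$ accounts for the $(n-2)a$ smallest of these elements. The $(n-2)a$ elements coming from $X$ have at least the same sum, with equality only if they are the same elements. But the characters of $X$ and of $T^0$ have the same total sum, namely $|X|+\binom{D_0}2$. So equality holds for every $j$, and $\tp(X)=T^0$.

The proof of Corollary \ref{consequences} now applies without change.
\end{proof}

\begin{remark}
These results concern the full list of Hilbert functions. They do not rule out formulas for particular members of it, such as the extremal functions considered in \cite{GMS}. The sets we construct are also very large. It would be interesting to know the least number of double points in $\PP^2$ for which the list depends on the characteristic. \qed
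\end{remark}

\end{document}
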